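\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage{tikz}

\newcommand{\cat}{\mathcal{C}}
\newcommand{\arcs}{\mathscr{R}}
\newcommand{\tri}{\mathscr{T}}
\newcommand{\zb}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\gfl}{\longrightarrow}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Ext}{\operatorname{Ext}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem*{known}{Theorem}
\newtheorem*{defn}{Definition}

\title[Coloured quivers: a direct proof]{Coloured quivers of unpunctured
surfaces: A direct proof of the Marsh--Palu theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marsh and Palu proved that a partial triangulation of an unpunctured marked
surface has the same coloured quiver as the corresponding rigid object of the
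cluster category, and that the two mutate compatibly. We give a short proof
which uses no Iyama--Yoshino reduction. An indecomposable projective module over
the Jacobian algebra is a string with two legs. We truncate each leg where it
first meets the partial triangulation, and read off a whole exchange triangle
from the result.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(S,M)$ be an oriented surface with marked points, all lying on its boundary,
and let $\cat$ be its generalised cluster category~\cite{Ami}. By work of
Br\"ustle--Zhang~\cite{BZ}, the indecomposable rigid objects $X_\gamma$ of $\cat$
are indexed by the arcs $\gamma$ of $(S,M)$, and each partial triangulation
$\arcs$ gives a rigid object $R=X_\arcs$. Adapting a construction of
Buan--Thomas~\cite{BT}, Marsh--Palu~\cite{MP} defined mutations and a coloured
quiver for $\arcs$, by sliding the ends of arcs, and for $R$, by taking
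approximations. Their main result~\cite[Prop.\ 9, Thm.\ 11]{MP} says that the
mutations correspond and that the two coloured quivers are equal. We reprove it
here, in the same generality, as Theorem~\ref{theorem: main}.

The problem is to compute the triangle
$$
X_\al \stackrel{f}{\gfl} B \gfl Y \gfl \Sigma X_\al
$$
on a minimal left $\add R$-approximation $f$, for an arc $\al\notin\arcs$ which
does not cross $\arcs$. In~\cite{MP}, the object $B$ is found by listing paths in
a Jacobian algebra, but $Y$ is found by a longer route. It is viewed as a shift
in the Iyama--Yoshino reduction~\cite{IY} of $\cat$ at $R$. This reduction is
identified with the cluster category of the surface cut along $\arcs$, using a
theorem of Keller~\cite[7.4]{Kel}. The labellings of objects by arcs in the two
categories are matched using~\cite[Prop.\ 3.5]{JP}. Finally, the description of
the shift in~\cite{BZ} is applied to the cut surface.

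Our observation is that the list of paths determines $Y$ as well, so that these
four steps can be dropped. Choose a triangulation containing $\arcs$ and $\al$,
with cluster tilting object $T$. Then $\Ext^1(Y,T)$ is the cokernel of
$\cat(f,T)$, and has as a basis the non-zero paths from $\al$ which avoid
$\arcs$. These paths record precisely the points at which the arc obtained by
sliding $\al$ crosses the triangulation. So $Y$ is the object of that arc, by the
definition of the labelling. Loops and repeated summands of $B$ need no separate
treatment. The only results we quote are those which construct $\cat$ and the
correspondence $\arcs\mapsto X_\arcs$.

We note that the morphism $f$ and the list of paths are those
of~\cite[Lemma 10]{MP}, and that the exact sequence giving the cokernel is
standard; compare~\cite[Lemma 4.8]{IY} and~\cite[Sect.\ 2.3]{ZZZ}. The two extreme
cases, where $\arcs$ is empty and where $\arcs\cup\{\al\}$ is a triangulation, are
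the descriptions of the shift and of the flip in~\cite{BZ}. The device of adapting
the triangulation to the arc is also used by Br\"ustle--Qiu~\cite{BQ}, who compute
the shift by flips, with separate arguments for loops. We need the fact that the
labelling does not depend on the triangulation. This is known (see~\cite{BQ},
\cite{QZ} and Amiot's appendix~\cite[Prop.\ A.2]{CS}), but we include its short
proof.

For a disk, the triangles above are obtained directly by Zhou--Zhu~\cite{ZZ}.
Triangles for much more general crossings of curves are constructed by
\c{C}anak\c{c}\i--Schroll~\cite{CS}, using snake graphs together with the cutting
theorem of~\cite{MP}. The formula for the dimension of $\Ext^1$ in~\cite{ZZZ} also
rests on that theorem, and the punctured case is studied by
He--Zhou--Zhu~\cite{HZZ}, again through cutting. We use none of these results. The
cutting theorem itself, and the rules for mutating coloured quivers
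in~\cite[Sects.\ 6, 7]{MP}, are separate statements which we do not discuss.

Section 1 collects the background on surfaces and their cluster categories.
Section 2 gives the two definitions of mutation and of the coloured quiver. The
proof is in Section 3, and Section 4 illustrates it on a torus.

\section{Preliminaries}

\subsection{Marked surfaces}\label{ssection: surfaces}

Throughout, $S$ is a compact oriented surface, possibly disconnected, each of
whose components has non-empty boundary, and $M\subset\partial S$ is a finite set
meeting every boundary component. Disks with fewer than four marked points are
excluded as components. An \emph{arc} is a simple curve joining two marked points
(possibly equal), taken up to isotopy, which is neither contractible nor isotopic
to a boundary segment. A set of pairwise non-crossing arcs is a \emph{partial
triangulation}, and is a \emph{triangulation} if it is maximal. Each arc of a
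triangulation can be replaced by exactly one other arc, its \emph{flip}, and flips
connect any two triangulations~\cite[Sect.\ 3]{FST}.

The orientation fixes a sense of rotation about each marked point, which we call
\emph{forwards}. As in~\cite{MP}, the same sense is used for the arrows below and
for the twist in Section~\ref{ssection: partial}.

Let $\tri$ be a triangulation and $K$ the ground field. The quiver $Q$ of $\tri$
has vertex set $\tri$, and has one arrow, pointing forwards, for each corner of a
triangle which lies between two arcs. Each triangle with no boundary side gives a
$3$-cycle, and the potential $W$ is the sum of these. The Jacobian algebra $J$ of
$(Q,W)$ is the quotient of $KQ$ by the paths of length two whose arrows lie in the
same triangle~\cite{ABCP,LF}. Hence $J$ has a finite basis, consisting of the
trivial paths and the paths which turn forwards through consecutive corners at one
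marked point. By a $J$-module we mean a finite-dimensional representation of $Q$
satisfying the relations.

An arc $\gamma\notin\tri$ has a \emph{string module} $N(\gamma)$; see~\cite{ABCP}.
To define it, choose a curve homotopic to $\gamma$ which crosses $\tri$ as few
times as possible. The crossing points form a basis of $N(\gamma)$, each placed at
the vertex given by the arc crossed. Between two consecutive crossing points the
curve cuts off a corner, and the arrow of this corner sends the point on its
source to the point on its target. Arrows act on basis vectors by zero in all
other cases.

\subsection{Cluster categories from surfaces}\label{ssection: categories}

Write $\cat_\tri$ for the generalised cluster category of $(Q,W)$ and $\Sigma$ for
its shift. We use the following three theorems, on which the set-up
of~\cite[Sect.\ 1.2]{MP} also rests. They are applied componentwise if $S$ is
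disconnected. (The field is algebraically closed in~\cite{BZ}; our own arguments
put no condition on it.)

\begin{known}[{\cite[Sect.\ 3]{Ami}, \cite[Prop.\ 2.1]{KR}}]
The triangulated category $\cat_\tri$ is Hom-finite, Krull--Schmidt and
$2$-Calabi--Yau. It has a cluster tilting object
$T=\bigoplus_{\gamma\in\tri}T_\gamma$ with endomorphism algebra $J$, a path from
$\gamma$ to $\delta$ giving a morphism $T_\gamma\to T_\delta$. The functor
$$
H=\Ext^1(-,T)=\cat_\tri(\Sigma^{-1}-,T)
$$
induces a duality between $\cat_\tri/[\add T]$ and the category of $J$-modules.
\end{known}

Put $X^\tri_\gamma=T_\gamma$ if $\gamma\in\tri$. For any other arc, let
$X^\tri_\gamma$ be the indecomposable object with $HX^\tri_\gamma\simeq N(\gamma)$.
The functor used in~\cite{BZ,MP} is $\Ext^1(T,-)$, which is $K$-dual to $H$ by the
$2$-Calabi--Yau property. The objects are the same, since the dual of $N(\gamma)$
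is the string module of $\gamma$ over the opposite algebra.

\begin{known}[{\cite{BZ}}]
The objects $X^\tri_\gamma$ form a complete list, without repetition, of the
indecomposable rigid objects of $\cat_\tri$. The space
$\Ext^1(X^\tri_\gamma,X^\tri_\delta)$ vanishes exactly when $\gamma$ and $\delta$
do not cross.
\end{known}

\begin{known}[{\cite[Thm.\ 3.2]{KY}, \cite[Thm.\ 30]{LF}}]
Suppose that $\tri'$ arises from $\tri$ by flipping $\gamma$ to $\gamma'$, and let
$T'$ be the above cluster tilting object of $\cat_{\tri'}$. There is a triangle
equivalence $F:\cat_{\tri'}\to\cat_\tri$ which sends $T'_\delta$ to $T_\delta$ for
$\delta\neq\gamma'$, and sends $T'_{\gamma'}$ to the cone of the morphism out of
$T_\gamma$ whose components are the arrows starting at $\gamma$.
\end{known}

\begin{lemma}\label{lemma: independence}
For any triangulations $\tri$ and $\tri'$, there is a triangle equivalence
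$F:\cat_{\tri'}\to\cat_\tri$ with $FX^{\tri'}_\delta\simeq X^\tri_\delta$ for all
arcs $\delta$.
\end{lemma}

\begin{proof}
It suffices to treat a single flip, with $F$ as in the last theorem.
By~\cite{BZ}, the rule $FX^{\tri'}_\delta\simeq X^\tri_{\sigma\delta}$ defines a
permutation $\sigma$ of the arcs which takes triangulations to triangulations. It
fixes each arc of $\tri'\setminus\{\gamma'\}$, so $\sigma\gamma'$ is $\gamma$ or
$\gamma'$. As $FT'_{\gamma'}$ is the cone of a non-split morphism out of
$T_\gamma$, we have $\Ext^1(FT'_{\gamma'},T_\gamma)\neq0$, which excludes $\gamma$.
Thus $\sigma$ fixes every arc of $\tri'$. If $\sigma$ fixes every arc of some
triangulation, it also fixes their flips, by uniqueness of the flip. Since flips
connect all triangulations, $\sigma$ is the identity.
\end{proof}

We may therefore write $\cat$ and $X_\gamma$ for $\cat_\tri$ and $X^\tri_\gamma$,
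and compute with whichever triangulation is convenient. We set
$X_\arcs=\bigoplus_{\gamma\in\arcs}X_\gamma$ for a partial triangulation $\arcs$,
and $X_\gamma=0$ for a boundary segment $\gamma$.

\section{Coloured quivers}

The definitions in this section are those of~\cite[Sects.\ 2.1, 3]{MP}. The
\emph{period} of a sequence indexed by $\zb$ means its least positive period, or
$0$ if it has none.

\subsection{Rigid objects}\label{ssection: rigid}

Let $R$ be a rigid object. A triangle
$$
X\stackrel{f}{\gfl}B\stackrel{g}{\gfl}Y\gfl\Sigma X
$$
is an \emph{exchange triangle} with respect to $R$ if $f$ is a minimal left, and
$g$ a minimal right, $\add R$-approximation. We then call $Y=\kappa_RX$ the
\emph{twist} of $X$. Minimal approximations are unique, so either of $X$ and $Y$
determines the triangle up to isomorphism.

Note that, in any triangle, the endomorphisms $\varphi$ of $B$ with $\varphi f=f$
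are those of the form $1-hg$. So $f$ is left minimal if and only if $g$ is a
radical morphism. Dually, $g$ is right minimal if and only if $f$ is radical.

\begin{defn}
Let $R=R_1\oplus\cdots\oplus R_m$ be basic and rigid, with each $R_i$
indecomposable. Starting from $R_i^{(0)}=R_i$, form the exchange triangles
$$
R_i^{(c)}\gfl B_i^{(c)}\gfl R_i^{(c+1)}\gfl\Sigma R_i^{(c)}\qquad(c\in\zb)
$$
with respect to $R/R_i$. The \emph{mutation} $\mu_iR$ is obtained by replacing
$R_i$ with $R_i^{(1)}$. The \emph{coloured quiver} $Q_R$ has vertices
$1,\ldots,m$, with $i$ labelled by the period $d_i$ of $(R_i^{(c)})_c$. For
$j\neq i$ and $c\in\zb/d_i$, it has one arrow $i\to j$ of colour $c$ for each copy
of $R_j$ in $B_i^{(c)}$.
\end{defn}

The existence of these triangles in $\cat$ will be part of what we prove.

\subsection{Partial triangulations}\label{ssection: partial}

Let $\arcs$ be a partial triangulation, and let $A_\arcs$ be the set of arcs
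outside $\arcs$ which cross no arc of $\arcs$. Take $\al\in A_\arcs$ and orient it.
Turn forwards from the initial end of $\al$ until an arc of $\arcs$ or a boundary
segment is first met. Call this $\al_s$, oriented away from the end at which it
was met. Define $\al_t$ likewise from the terminal end of $\al$. The \emph{twist}
$\kappa_\arcs\al$ is the class of the curve which runs backwards along $\al_s$,
then along $\al$, then along $\al_t$. Reversing $\al$ interchanges $\al_s$ and
$\al_t$ and leaves the unoriented twist unchanged.

The twist is a permutation of $A_\arcs$. Indeed, $A_\arcs$ is the set of arcs of
the surface obtained by opening $S$ along $\arcs$, and $\kappa_\arcs$ is induced by
the homeomorphism of this surface which rotates each boundary component, within a
collar, by one marked point.

\begin{defn}
Let $\arcs=\{\gamma_1,\ldots,\gamma_m\}$, and put
$\gamma_i^{(c)}=\kappa_{\arcs\setminus\{\gamma_i\}}^{\,c}\gamma_i$ for $c\in\zb$.
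The \emph{mutation} $\mu_i\arcs$ is obtained by replacing $\gamma_i$ with
$\gamma_i^{(1)}$. The \emph{coloured quiver} $Q_\arcs$ has vertices $1,\ldots,m$,
with $i$ labelled by the period $d_i$ of $(\gamma_i^{(c)})_c$. For $j\neq i$ and
$c\in\zb/d_i$, it has one arrow $i\to j$ of colour $c$ for each occurrence of
$\gamma_j$ in the pair $\big((\gamma_i^{(c)})_s,(\gamma_i^{(c)})_t\big)$, formed
with respect to $\arcs\setminus\{\gamma_i\}$.
\end{defn}

\section{Compatibility}

\subsection{The string module of a twist}

Fix a partial triangulation $\arcs$ and an arc $\al\in A_\arcs$. By
Lemma~\ref{lemma: independence}, we may work with a triangulation $\tri$
containing $\arcs\cup\{\al\}$.

Turning forwards from the initial end of $\al$, we meet in turn some arcs
$\delta_1,\ldots,\delta_k$ of $\tri$, and then a boundary segment $\delta_{k+1}$.
From the terminal end we meet arcs $\eps_1,\ldots,\eps_l$, and then a boundary
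segment $\eps_{l+1}$. These lists may contain repetitions, and may contain $\al$.
For $1\leq i\leq k$ and $1\leq j\leq l$, let $u_i$ and $v_j$ be the paths
$\al\to\delta_1\to\cdots\to\delta_i$ and $\al\to\eps_1\to\cdots\to\eps_j$. They are
all distinct, because $u_1$ and $v_1$ come from different corners. By
Section~\ref{ssection: surfaces}, these paths and the trivial path at $\al$ form a
basis of the projective module $P=\cat(T_\al,T)$. So $P$ is the module of the
string
$$
\delta_k\leftarrow\cdots\leftarrow\delta_1\leftarrow\al
\to\eps_1\to\cdots\to\eps_l .
$$

Let $a,b\geq1$ be minimal such that each of $\delta_a$ and $\eps_b$ lies in $\arcs$
or in the boundary. Thus $\al_s=\delta_a$ and $\al_t=\eps_b$. Put
$u_{k+1}=v_{l+1}=0$. The submodules $Ju_a$ and $Jv_b$ of $P$ are spanned by the
$u_i$ with $i\geq a$ and by the $v_j$ with $j\geq b$, respectively, so their sum is
direct.

\begin{lemma}\label{lemma: string}
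The arc $\kappa_\arcs\al$ is not in $\tri$, and
$N(\kappa_\arcs\al)\simeq P/(Ju_a\oplus Jv_b)$.
\end{lemma}

\begin{proof}
The quotient is the module of the string
\begin{equation}\label{equation: string}
\delta_{a-1}\leftarrow\cdots\leftarrow\delta_1\leftarrow\al
\to\eps_1\to\cdots\to\eps_{b-1}.
\end{equation}
Lift $\tri$ to the universal cover of the component containing $\al$, where every
lifted arc has distinct endpoints and separates the cover. Fix a lift of $\al$.
Turning from $\al$ to $\al_s$ at one end sweeps out $a$ triangles, and turning from
$\al$ to $\al_t$ at the other sweeps out $b$ triangles. The two turns have the same
sense, so these two fans lie on opposite sides of $\al$. Together they form a
polygon; see Figure~\ref{figure: polygon}.

The diagonal joining the far ends of $\al_s$ and $\al_t$ is homotopic, within the
polygon, to a lift of $\kappa_\arcs\al$. It crosses exactly the arcs listed
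in~\eqref{equation: string}, in that order, and cuts off the corners given by the
arrows of~\eqref{equation: string}. No crossing can be removed by a homotopy, since
each of these lifted arcs separates the endpoints of the diagonal.
Hence~\eqref{equation: string} is the string of $\kappa_\arcs\al$.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[xscale=1.6,yscale=1.05,font=\small]
\coordinate (p) at (180:2);
\coordinate (q) at (0:2);
\coordinate (x1) at (45:2);
\coordinate (x2) at (90:2);
\coordinate (x3) at (135:2);
\coordinate (y1) at (240:2);
\coordinate (y2) at (300:2);
\draw[gray] (q)--(x1)--(x2)--(x3);
\draw[gray] (p)--(y1)--(y2);
\draw[thick] (p)--node[pos=.7,above]{$\al$}(q);
\draw (p)--node[pos=.78,below]{$\delta_1$}(x1);
\draw (p)--node[pos=.8,below right]{$\delta_2$}(x2);
\draw (q)--node[pos=.75,above]{$\eps_1$}(y1);
\draw[very thick] (p)--node[left]{$\al_s=\delta_3$}(x3);
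\draw[very thick] (q)--node[right]{$\al_t=\eps_2$}(y2);
\draw[thick,dashed] (x3)--node[pos=.62,left]{$\kappa_\arcs\al$}(y2);
\foreach \z in {p,q,x1,x2,x3,y1,y2}{\node at (\z){$\bullet$};}
\end{tikzpicture}
\end{center}
\caption{The two fans in the universal cover, for $a=3$ and $b=2$.}
\label{figure: polygon}
\end{figure}

\subsection{The exchange triangle}

We keep the same notation and write $R=X_\arcs$.

\begin{prop}\label{proposition: triangle}
There is an exchange triangle with respect to $R$ of the form
$$
X_\al\gfl X_{\al_s}\oplus X_{\al_t}\gfl X_{\kappa_\arcs\al}\gfl\Sigma X_\al .
$$
\end{prop}

\begin{proof}
Put $B=X_{\al_s}\oplus X_{\al_t}\in\add R$. Let $f:T_\al\to B$ have components
$u_a$ and $v_b$, and complete it to a triangle
$$
T_\al\stackrel{f}{\gfl}B\stackrel{g}{\gfl}Y\gfl\Sigma T_\al .
$$
The map $\cat(f,T):\cat(B,T)\to P$ has image $Ju_a\oplus Jv_b$. It is a projective
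cover of this image, being the direct sum of two maps, each of which is either
$0\to0$ or a surjection from an indecomposable projective onto a non-zero module.
Since $\cat(-,T)$ is fully faithful on $\add T$, it follows that $f$ is left
minimal. So $g$ is radical.

As $T$ is rigid, applying $\cat(-,T)$ to the triangle gives an exact sequence
$$
\cat(B,T)\gfl P\gfl HY\gfl 0 .
$$
By Lemma~\ref{lemma: string}, $HY\simeq N(\kappa_\arcs\al)$. Hence
$Y\simeq X_{\kappa_\arcs\al}\oplus U$ with $U\in\add T$. Since
$\cat(U,\Sigma T_\al)=0$, the split inclusion $U\to Y$ factors through the radical
morphism $g$. This forces $U=0$.

Neither $\kappa_\arcs\al$ nor $\al$ crosses $\arcs$, so
$\cat(\Sigma^{-1}Y,R)=0=\cat(R,\Sigma T_\al)$. Therefore $f$ is a left, and $g$ a
right, $\add R$-approximation. Finally, $f$ is radical because $\al\notin\arcs$,
so $g$ is right minimal.
\end{proof}

\subsection{Compatibility of mutations and coloured quivers}

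\begin{theo}[Marsh--Palu]\label{theorem: main}
Let $\arcs=\{\gamma_1,\ldots,\gamma_m\}$ be a partial triangulation of $(S,M)$, and
let $R=X_\arcs$, with summands $R_i=X_{\gamma_i}$. Then:
\begin{itemize}
\item[(a)] $\kappa_RX_\al\simeq X_{\kappa_\arcs\al}$ for every $\al\in A_\arcs$;
\item[(b)] $\mu_iR\simeq X_{\mu_i\arcs}$ for every $i$;
\item[(c)] $Q_R=Q_\arcs$, including the labels of the vertices.
\end{itemize}
\end{theo}

\begin{proof}
Part (a) is contained in Proposition~\ref{proposition: triangle}. Now fix $i$, and
apply the proposition to $\arcs\setminus\{\gamma_i\}$ and each of the arcs
$\gamma_i^{(c)}$, $c\in\zb$. This gives a doubly infinite sequence of exchange
triangles with respect to $R/R_i$ passing through $R_i$. By uniqueness,
$$
R_i^{(c)}\simeq X_{\gamma_i^{(c)}}
\qquad\text{and}\qquad
B_i^{(c)}\simeq X_{(\gamma_i^{(c)})_s}\oplus X_{(\gamma_i^{(c)})_t}
$$
for all $c$. The first isomorphism with $c=1$ is (b). Since distinct arcs give
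non-isomorphic objects, the first isomorphism also shows that the periods agree,
and the second shows that the arrows of each colour agree. This is (c).
\end{proof}

\section{An example}

Let $S$ be a torus with one boundary component and one marked point, so that every
arc is a loop. It has a triangulation $\tri=\{1,2,3,4\}$ whose arcs are met, on
turning forwards about the marked point, in the order
$$
3,\ 1,\ 2,\ 3,\ 4,\ 1,\ 2,\ 4 .
$$
Take $\al=3$ and $\arcs=\{4\}$. The projective module $P$, with its generator in
bold and the submodules $Ju_a$ and $Jv_b$ in brackets, is
$$
[\,4\leftarrow2\leftarrow1\leftarrow4\,]\leftarrow3\leftarrow2\leftarrow1
\leftarrow\mathbf{3}\to[\,4\to1\to2\to4\,].
$$
Here $a=4$, $b=1$ and $\al_s=\al_t=4$. The twist $\beta=\kappa_\arcs\al$ has string
$3\leftarrow2\leftarrow1\leftarrow3$, and its exchange triangle is
$$
X_3\gfl X_4\oplus X_4\gfl X_\beta\gfl\Sigma X_3 .
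$$
So the coloured quiver of $\{3,4\}$ has two arrows of colour $0$ from the arc $3$
to the arc $4$. Note that $\beta$ crosses $\al$ twice, so this twist is not a flip
in any triangulation.

\end{document}
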